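\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\CE}{C_{\mathrm{E}}}
\newcommand{\CI}{C_{\mathrm{I}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}

\begin{document}
\title{Short Proofs of Sparsity and High Welfare\\ in Network Formation with Attack and Immunization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the network formation game of Goyal, Jabbari, Kearns, Khanna and Morgenstern, $n$ players buy edges at price $\CE$ and immunization at price $\CI$, and an adversary then destroys a connected set of unimmunized players. Those authors proved that equilibria have at most $2n-4$ edges, and that non-trivial equilibria have welfare $n^2-O(n^{5/3})$ against the maximum carnage and random attack adversaries when the prices are constant and $\CE>1$. Doubez, Lenzner and Wunderlich later reduced the error term to $O(n)$ for Nash equilibria.

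We give short, self-contained proofs of both theorems. The edge bound comes from counting the edges needed to repair one spanning forest. The welfare bound comes from offering every player the same deviation: immunize and link to a centroid. The argument gives welfare at least $n^2-(25\CI+10\CE)n$ for all positive prices, at Nash and swapstable equilibria alike.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A player who joins a network gains access to its members, but she is also exposed to whatever spreads among them. Goyal et al.~\cite{G} captured this tension by adding a contagious attack, and costly immunization against it, to the reachability game of Bala and Goyal~\cite{BG}. They found that the attack does little harm. Equilibrium networks stay sparse, and once there is at least one edge and one immunized player, the welfare is close to the trivial upper bound of $n^2$.

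The known proofs of the welfare bound~\cite{G,DLW} first determine what an equilibrium looks like, and then study how attacks cut its block-cut tree. We show that neither step is needed. A player can lose touch with the bulk of the network in two ways: she is killed, or she is cut off. For a payment of $\CI+\CE$ she can insure herself against both, and the insurance pays $\Omega(n)$. Since she declines it at equilibrium, the risk must be $O(1/n)$.

\medskip\noindent{\bf Our Results and Techniques}
Our main result, Theorem~\ref{thm:welfare}, is that every non-trivial Nash or swapstable equilibrium against the maximum carnage or random attack adversary has welfare at least
\[
n^2-(25\CI+10\CE)\,n .
\]
This contains the welfare theorem of Goyal et al.~\cite[Theorem~5]{G} and the sharpening of it in~\cite{DLW}, and it removes their assumption that $\CE>1$. The proof shows that some component holds half of the players, picks a centroid $z$ of that component, and evaluates the deviation in which a player immunizes and links to $z$.

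To bound the total spending we also reprove the sparsity theorem~\cite[Theorem~3]{G} in its full generality (Theorem~\ref{thm:sparse}). Every edge of an equilibrium either belongs to a fixed spanning forest or is needed to repair that forest after some attack, and there are at most $n-3$ repair edges. Neither proof relies on an earlier result.

\medskip\noindent{\bf Organization}
Section~\ref{sec:model} defines the game and compares our proofs with earlier ones. Section~\ref{sec:sparsity} treats sparsity and Section~\ref{sec:welfare} treats welfare. Section~\ref{sec:discussion} notes what the method leaves open.

\section{Model}
\label{sec:model}

The game is that of~\cite{G}. Each player in a set $V$ of size $n$ buys edges to any other players she likes, at price $\CE>0$ each, and may immunize at price $\CI>0$. The buyer of an edge is its \emph{owner}. The purchases form an undirected graph $G=(V,E)$ and split $V$ into the immunized players $\I$ and the \emph{vulnerable} players $\U$. A \emph{region} is the vertex set of a connected component of $G[\U]$.

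The adversary draws a random \emph{seed} in $\U$ and kills the region $T$ that contains it. If there is no attack, as when $\U=\emptyset$, then $T=\emptyset$. Let $K_v$ be the vertex set of the component of $v$ in $G-T$, with $K_v=\emptyset$ if $v\in T$, and write
\[
p_v=\Pr[v\in T],\qquad f(v)=\mathbb{E}\,|K_v| .
\]
The utility of $v$ is her \emph{benefit} $f(v)$ minus her spending. The \emph{welfare} is the sum of all utilities.

\medskip\noindent{\bf Examples of Adversaries}
Our welfare bound concerns two adversaries, each of which draws the seed uniformly from a set $S$. For the \emph{random attack} adversary, $S=\U$. For the \emph{maximum carnage} adversary, $S$ is the union of the regions of maximum size. Both look only at the regions, so \emph{buying an edge with an immunized endpoint does not affect their attack}. The sparsity bound holds for a wider class, which contains these two.

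\begin{definition}
Two networks with the same $V$ and $\I$ are \emph{equivalent} if they have the same regions, the same components, and the same components after the deletion of any one region. An adversary is \emph{well-behaved} if it attacks equivalent networks according to the same distribution.
\end{definition}

\noindent{\bf Equilibrium Concepts}
At a \emph{Nash} equilibrium no player gains by changing her strategy. At a \emph{swapstable} equilibrium no player gains by dropping, buying or swapping one edge, by changing her immunization, or by doing both.\footnote{A change of immunization alone counts as a deviation, as it does in the proof of Theorem~5 and in Appendix~A of~\cite{G}.} We need less than either.

\begin{definition}
A profile is \emph{locally stable} if no player gains by dropping one edge, by buying one edge, by immunizing, or by immunizing and buying one edge. It is \emph{non-trivial} if $E\neq\emptyset$ and $\I\neq\emptyset$.
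\end{definition}

Nash and swapstable equilibria are locally stable. If no player gains by dropping an edge, then no edge is bought by both of its endpoints, so the total spending is $|E|\CE+|\I|\CI$.

\subsection{Related Work}

Goyal et al.~\cite{G} prove sparsity by contracting the regions, showing that the result has no chorded cycle, and applying a theorem of Mader. Chord-free graphs had played a similar role in Kliemann's model of link failure~\cite{K}. Their welfare proof has three further stages. Targeted regions are shown to be singletons, non-trivial equilibria are shown to be connected by a nested case analysis, and a second case analysis controls the heavy cut vertices of the block-cut tree.

The closest work is by Doubez, Lenzner and Wunderlich~\cite{DLW}, who obtained $n^2-O(n)$ for Nash equilibria with $\CE>1$. They also work in the block-cut tree of a connected network with singleton targets, and they quote the edge bound from~\cite{G}. They bound the number of vulnerable cut vertices on a path of that tree, introduce a centroid, and sum the damage over layers of cut vertices. Our proof has no singleton lemma, no prior connectivity theorem and no block-cut tree.

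Several of our ingredients are borrowed. Centroids of trees go back to Jordan~\cite{J}, and the use of a centroid in this game, as a vertex that keeps half of its component once it is immunized, is due to~\cite{DLW}. Lemma~\ref{lem:owner} and the first paragraph of the proof of Lemma~\ref{lem:half} are arguments from the connectivity proof in~\cite{G}. Chen et al.~\cite{C} reach a welfare bound through a component of linear size, in a variant without immunization. Repairing a spanning forest is a standard way to build sparse connectivity certificates; see~\cite{NI,PST} for such certificates under vertex failures and under failures of classes of vertices. What we add is the count in Theorem~\ref{thm:sparse}, the inequality~\eqref{eq:half} that replaces the connectivity theorem, and the combined deviation that replaces the singleton lemma and the block-cut tree.

\section{Sparsity}
\label{sec:sparsity}

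We begin with the edge bound, which uses only the option of dropping an edge. It therefore applies to Nash, swapstable and linkstable equilibria, as in~\cite{G}. By a \emph{spanning forest} of a graph we mean an acyclic subgraph with the same components.

\begin{thm}
\label{thm:sparse}
Suppose that the adversary is well-behaved and that no player gains by dropping an edge. Then $G[\U]$ is a forest, and $|E|\le 2n-4$ if $n\ge3$.
\end{thm}

\begin{proof}
Take spanning forests of $G[\U]$ and of $G[\I]$, and extend their union to a spanning forest $F$ of $G$. For a region $R$, let $d_R$ count the edges of $F$ with exactly one endpoint in $R$. Since $R$ spans a subtree of $F$, deleting it breaks one tree of $F$ into $d_R$ trees. Hence $F-R$ extends to a spanning forest of $G-R$ by a set $A_R$ of at most $\max(d_R-1,0)$ \emph{repair edges}.

Every edge $e$ of $G$ lies in $F$ or in some $A_R$. Otherwise $G-e$ contains spanning forests of $G[\U]$, of $G$ and of every $G-R$. It is then equivalent to $G$, and the owner of $e$ saves $\CE$ at no loss by dropping it. No edge of $A_R$ has two vulnerable endpoints, because the other regions are connected in $F-R$. Thus $G[\U]\subseteq F$ is a forest.

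No edge joins two regions, so $\sum_R d_R\le n-1$. If at least two regions have $d_R\ge1$, there are at most $n-3$ repair edges, and $|E|\le(n-1)+(n-3)$. If just one region $R$ has $d_R\geq 1$, the other regions are components of $G$. Then $G-R$ has no edge between $\U$ and $\I$, so $F-R$ is already a spanning forest of it. In this case, and when every $d_R$ is zero, there are no repair edges and $|E|\le n-1\le 2n-4$.
\end{proof}

\section{Connectivity and Social Welfare in Equilibria}
\label{sec:welfare}

Throughout this section the adversary is maximum carnage or random attack, and the profile is locally stable and non-trivial. We first observe that the owner of an edge gets more than its price.

\begin{lemma}
\label{lem:owner}
If $v$ owns an edge, then $f(v)\ge \CE+1-p_v$ and $p_v<1$.
\end{lemma}

\begin{proof}
Dropping the edge either leaves the regions unchanged or splits the region of $v$. This does not increase $p_v$. Under random attack, $p_v$ is proportional to the size of her region. Under maximum carnage, her smaller region can be attacked only if the old one was the unique largest, in which case $p_v$ was already $1$. So her benefit after dropping the edge is at least $1-p_v$, and stability gives the first claim. In particular $f(v)>0$, which gives the second.
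\end{proof}

Next we find a large component.

\begin{lemma}
\label{lem:half}
Some component $H$ of $G$ has $m\ge n/2$ vertices.
\end{lemma}

\begin{proof}
If an immunized player and an owner $v$ were in different components, the former could add $f(v)>\CE$ to her benefit by linking to $v$. Players of both kinds exist, so one component $H$ contains all immunized players and all edges. The other $n-m$ players are isolated and vulnerable. Suppose that $w$ is one of them; each of them is killed with the same probability $p_w$.

Choose an immunized $x$, an edge at $x$, and its owner $v$ (possibly $v=x$). Then $K_v\subseteq K_x$ always, so $f(v)\le f(x)$. By linking to $x$, player $w$ would add $K_x$ to her component except when $T=\{w\}$, and in that event $|K_x|=m$. Stability thus gives $f(x)-p_w m\le\CE$. By Lemma~\ref{lem:owner}, and because $v$ survives every attack outside $H$,
\begin{equation}
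\label{eq:half}
p_w\, m\;\ge\; f(v)-\CE\;\ge\;1-p_v\;\ge\;p_w\,(n-m).
\end{equation}
Since $1-p_v>0$, we have $p_w>0$, and so $m\ge n-m$.
\end{proof}

The last lemma says that a player who immunizes disturbs the attack only mildly.

\begin{lemma}
\label{lem:couple}
Let a player $v$ become (or stay) immunized and possibly buy an edge. The set $T'$ killed in the new network can be drawn jointly with $T$ so that
\begin{enumerate}
\item[(i)] $T'=T$ whenever $v\notin T$, and
\item[(ii)] $\Pr[u\in T']\le 2p_u$ for every player $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
The new edge does not affect the attack. If $v\notin S$, neither does her immunization, and we take $T'=T$. If $\U=\{v\}$, then $T=\{v\}$ and $T'=\emptyset$, and both claims hold.

Otherwise let $R$ be the region of $v$ and let $S'$ be the new set of seeds. Under random attack, $S'=S\setminus\{v\}$. Under maximum carnage, $R$ is not the only largest region: if it were, then $\U\ne\{v\}$ would force it to contain an edge, whose owner would die with certainty, contrary to Lemma~\ref{lem:owner}. So here $S'=S\setminus R$. In both cases
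\[
S\setminus R\subseteq S'\subseteq S\qquad\text{and}\qquad |S'|\ge |S|/2 .
\]
Reuse the old seed if it lies in $S'$, and otherwise draw a fresh one uniformly from $S'$. The new seed is uniform on $S'$. A seed outside $R$ is reused and its region is unchanged, which gives (i). A seed that kills $u$ in the new network also kills her in the old one, and its probability has at most doubled, which gives (ii).
\end{proof}

We can now prove the main result.

\begin{thm}
\label{thm:welfare}
Let $\CE,\CI>0$. In every non-trivial locally stable profile against the maximum carnage or random attack adversary, each player has benefit at least $n-24\CI-8\CE$, and the welfare is at least $n^2-(25\CI+10\CE)n$. In particular, for constant prices, every non-trivial Nash or swapstable equilibrium has welfare $n^2-O(n)$.
\end{thm}

\begin{proof}
Take $H$ and $m$ from Lemma~\ref{lem:half}. Since $G[\U]$ is a forest, $H$ has a spanning tree $F$ containing all edges of $H$ between vulnerable players. Let $z$ be a centroid of $F$, that is, a vertex such that every component of $F-z$ has at most $m/2$ vertices. (Choose $z$ to minimize the largest component of $F-z$. If that component had more than $m/2$ vertices, the neighbor of $z$ in it would be a better choice.)

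Fix any player $v$ and consider this deviation: \emph{$v$ immunizes and buys an edge to $z$}. She skips the first purchase if she is already immunized, and the second if she is $z$ or a neighbor of $z$. Draw $T'$ as in Lemma~\ref{lem:couple}, and let $K'_v$ be her component in the new network after $T'$ is killed. We always have $K_v\subseteq K'_v$, since either $K_v=\emptyset$ or $T'=T$. We claim that
\begin{equation}
\label{eq:gain}
|K'_v|\ge|K_v|+n/4\qquad\text{whenever } v\notin K_z \text{ and } z\notin T'.
\end{equation}
Indeed, $T'$ is empty or connected in $G[\U]$, and it avoids $z$. By the choice of $F$, it meets at most one component of $F-z$. The rest of $F$ is a subtree $Z$ that contains $z$, avoids $T'$ and has at least $m/2\ge n/4$ vertices. Now $v$ survives and is equal or adjacent to $z$, so $Z\subseteq K'_v$. Moreover $Z$ is disjoint from $K_v$: either $K_v=\emptyset$, or $T'=T$ and $Z$ lies in the component $K_z\neq K_v$. This proves~\eqref{eq:gain}.

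By stability, the expected gain is at most the price of the deviation. For $v=z$ the price is at most $\CI$ and the event in~\eqref{eq:gain} is just $z\in T$, so $p_z\le 4\CI/n$. For general $v$ the price is at most $\CI+\CE$, so by Lemma~\ref{lem:couple}(ii),
\begin{equation}
\label{eq:risk}
\Pr[v\notin K_z]\;\le\;\frac{4(\CI+\CE)}{n}+\Pr[z\in T']\;\le\;\frac{12\CI+4\CE}{n}.
\end{equation}
Applying~\eqref{eq:risk} to both members of each pair gives
\[
f(v)\;\ge\;\sum_{u\in V}\Pr[\,u\in K_z \text{ and } v\in K_z\,]\;\ge\; n-24\CI-8\CE .
\]
Finally, $|E|\le 2n$ by Theorem~\ref{thm:sparse}, so the total spending is at most $(2\CE+\CI)n$. Summing over $v$ completes the proof.
\end{proof}

\noindent{\bf Remarks}
Connectivity now follows from the welfare argument. If $n>12\CI+4\CE$, then~\eqref{eq:risk} puts each player in the component of $z$ with positive probability, so $G$ is connected.

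The loss of order $(\CE+\CI)n$ cannot be avoided. Consider one of the immunized trees of~\cite{G}: a star in which everybody immunizes and each leaf buys her edge. If $\CE+\CI\le n-1$, this is a Nash equilibrium, because a player who gives up immunization is killed, a leaf without an edge has benefit $1$, and further edges add nothing. Its welfare is $n^2-(n-1)\CE-n\CI$.

Goyal et al.\ point out that their welfare proof may not reach linkstable equilibria, whose targeted regions need not be singletons. Our proof never swaps an edge. It therefore covers linkstable equilibria, provided that players may also change their immunization, as they do in Appendix~A of~\cite{G}.

\section{Discussion and Future Work}
\label{sec:discussion}

Theorem~\ref{thm:welfare} concerns two adversaries, and we make no welfare claim for others. In particular it does not cover the maximum disruption adversary, which attacks so as to minimize welfare and can be redirected by an edge between two immunized players. Doubez et al.~\cite{DLW} prove $n^2-O(n)$ for Nash equilibria in that case by a separate and longer argument. They also construct an adversary that forces welfare $O(n)$, so some restriction on the attack is necessary. It would be interesting to find a single deviation that handles maximum disruption as well.

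\end{document}
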